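\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eP}{\mathscr{P}}
\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\wY}{\widetilde{Y}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
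\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pdeg}{par.deg}

\begin{document}

\title[Parahoric torsors and spectral factorization]{Polystable parahoric torsors and spectral factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Parahoric torsor; polystability; unitary representation; spectral factorization.}

\subjclass[2020]{14H60, 32L05, 47A68.}

\begin{abstract}
We give a short proof of a theorem of Balaji, Biswas and Pandey: a parahoric torsor with real weights on a complex projective curve is polystable exactly when it comes from a homomorphism of the fundamental group of the punctured curve into a maximal compact subgroup. The existence argument uses one orthogonal projection in a Hardy space, the maximum principle and Montel's theorem. The Mehta--Seshadri theorem is not assumed; it is proved on the way.
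\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a connected smooth complex projective curve of any genus, and $D\subset X$ a nonempty finite subset. Let $G$ be a semisimple simply connected complex algebraic group, with a maximal compact subgroup $K_G$. Attach an arbitrary real weight to each point of $D$, and let $\cG$ be the resulting Bruhat--Tits group scheme on $X$.

Balaji, Biswas and Pandey showed that a $\cG$--torsor is polystable if and only if it is given by a homomorphism $\pi_1(X\setminus D)\lra K_G$, and that the stable torsors correspond to the irreducible homomorphisms \cite[Theorem 10.5, Corollary 10.6]{BBP}. Their proof obtains the unitary connection from the Mehta--Seshadri theorem. For stable torsors it also needs a perturbation to rational weights and the theory of equivariant bundles on ramified covers \cite{BS}.

We prove both statements (Theorem \ref{main} and Corollary \ref{stable}) from classical function theory. We use no moduli space, deformation theory or nonlinear elliptic estimate, and no earlier correspondence between stable bundles and representations. Rationality of the weights plays no role.

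For a parabolic vector bundle the argument has three steps. First remove small discs around $D$. The universal cover of what remains is the unit disc. There the boundary values of a reference metric factor as $f^*f$ with $f$ holomorphic, and $f$ is unique up to a constant unitary matrix. So the deck transformations act on $f$ through a unitary representation. Next, shrink the discs. If the reference metric is flat near $D$, the norm of $f$ attains its maximum on a fixed compact set. Dividing by this maximum and applying Montel's theorem, we get a nonzero bounded map to a flat unitary bundle. Finally, the kernel of such a map has nonnegative degree, so for a stable bundle the map is an isomorphism. The Lie bracket then carries the result over to torsors.

\subsection{Earlier work}

The correspondence between stable bundles and unitary representations is due to Narasimhan and Seshadri \cite{NS}. It was extended to principal bundles in \cite{Ra}, to parabolic vector bundles in \cite{MS}, and to parahoric torsors with rational weights in \cite{BS}; see also \cite{TW}. These proofs go through families or moduli of bundles, as does Nitsure's recent simplification \cite{Ni}. A second line of proofs studies the Hermite--Einstein equation by nonlinear analysis. It begins with Donaldson \cite{Do1}, covers the parabolic case in \cite{Bi, Si}, and covers general groups with real weights in \cite{BGM, HKSZ}.

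The closest predecessor of our argument is Mochizuki's \cite{Mo}. He also solves Dirichlet problems on an exhaustion. For this he quotes Donaldson's theorem \cite{Do2}, and he bounds the solutions by means of the Donaldson functional and an argument of Simpson. Rescaling a sequence of isomorphisms to get a nonzero holomorphic limit is an idea from \cite{Do1}. What is new here, as far as we know, is that on a curve this rescaling can be carried out along the exhaustion with the maximum principle alone (Proposition \ref{limit}), so that the solutions need no a priori bound.

The other ingredients are known, and we include their short proofs. Lemma \ref{WM} is the factorization of Wiener and Masani \cite{WM}, proved by the usual wandering subspace method \cite{He}. Proposition \ref{dirichlet} is a case of the results of \cite{Do2, Wu}. Lifting to the disc to produce flat unitary bundles is familiar from operator theory on multiply connected domains \cite{AD}. The subharmonic functions in Lemma \ref{degree} go back to Narasimhan, Seshadri and Ramanan (see \cite{Ni}). The description of parahoric structures by growth is found in \cite{Bo, BGM}, and the use of the bracket in Theorem \ref{main} follows \cite{BBP}.

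\section{Preliminaries}

Put $X^\circ=X\setminus D$. Let $\pi:\wX\lra X^\circ$ be the universal cover, with its finitely generated deck group $\Gamma\cong\pi_1(X^\circ)$ acting on the left. Functions on $X^\circ$ are identified with their pullbacks to $\wX$. The letter $z$ denotes a coordinate centred at the point under discussion. Over a punctured disc around $x\in D$ we work on one component of the preimage in $\wX$. This is a half plane with coordinate $w=\log z$, and $\gamma_x\in\Gamma$ denotes the translation $w\mapsto w+2\pi\ii$.

Fix a Borel subgroup $B\subset G$ and a maximal torus $T\subset B$ such that $T\cap K_G$ is a maximal torus of $K_G$. The apartment is $\cA_T=\Hom(\mathbb G_m,T)\otimes\RR\subset\Lie(T)$. For $\theta\in\cA_T$ write $z^\theta=\exp(\theta\log z)$; then $z^\theta|z|^{-\theta}\in K_G$. Every $G$--module, including $\gfr=\Lie(G)$, is given a $K_G$--invariant Hermitian product. A map into $G$ is \emph{bounded} if its image is relatively compact.

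\subsection{Function theory}\label{ft}

We use uniformization, the theorems of Fatou and Montel, the solvability of the scalar Dirichlet and Poisson problems, and the triviality of holomorphic vector bundles on $X^\circ$ \cite[Theorem 30.4]{Fo}. We also use two facts on subharmonic functions.
\begin{enumerate}
\item If $v\not\equiv0$ is holomorphic with values in a finite dimensional normed space, then $|v|$ and $\log|v|$ are subharmonic. For a Hermitian norm,
$$
\partial_z\partial_{\bar z}|v|^2=|v'|^2,\qquad \partial_z\partial_{\bar z}\log|v|^2=|v\wedge v'|^2/|v|^4 .
$$
So $v$ is constant if $|v|$ is, and the line $\CC v$ is constant if $\log|v|$ is harmonic.
\item A subharmonic function on a punctured disc which is bounded above extends subharmonically over the puncture. Hence a bounded subharmonic function on $X^\circ$ is constant.
\end{enumerate}

\subsection{Flat metrics}

A Hermitian metric on a holomorphic vector bundle is \emph{flat} if its matrix is locally $b^*b$ with $b$ holomorphic and invertible. The flat Hermitian bundles on $X^\circ$ are the bundles $L_\rho=\Gamma\backslash(\wX\times\CC^n)$, with $\rho:\Gamma\lra{\rm U}(n)$ a homomorphism. A holomorphic map from $X^\circ\times\CC^n$ to $L_\rho$ is a holomorphic matrix function $f$ on $\wX$ with
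\begin{equation}\label{aut}
f\circ\gamma=\rho(\gamma)f,\qquad\gamma\in\Gamma .
\end{equation}
We call a holomorphic matrix function on a $\Gamma$--invariant open subset of $\wX$ \emph{automorphic} if it satisfies \eqref{aut} for some unitary $\rho$. Then $f^*f$ descends to the base, and it is a flat metric if $f$ is invertible.

\section{Parahoric torsors and growth conditions}

This section and the next translate the definitions of \cite{BBP} into the language of metrics.

\subsection{Parahoric subgroups}

For $\theta\in\cA_T$, the parahoric subgroup $\eP_\theta\subset G(\CC((z)))$ is generated by $T(\CC[[z]])$ and the groups $u_r(z^{-\lfloor r(\theta)\rfloor}\CC[[z]])$, where $r$ runs over the roots and $u_r$ is the root homomorphism. For a holomorphic map $g$ from a punctured disc to $G$,
\begin{equation}\label{growth}
g\in\eP_\theta\iff |z|^{\theta}g|z|^{-\theta}\ \text{ is bounded near } 0 .
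\end{equation}
Let us recall why. In a faithful module with a basis of weight vectors, of weights $\lambda_i$, boundedness means that $\ord g_{ij}\geq\lambda_j(\theta)-\lambda_i(\theta)$. These inequalities define an open subgroup of $G(\CC((z)))$ containing $\eP_\theta$. By the Bruhat decomposition \cite{IM}, every double coset of $\eP_\theta$ contains an element $z^\lambda n$, with $\lambda$ a cocharacter and $n\in N_G(T)$. This element satisfies the inequalities only if $n(\theta)-\lambda=\theta$. As $G$ is simply connected, it then represents a product of reflections in affine walls through $\theta$, and so lies in $\eP_\theta$.

\subsection{Torsors}

Fix weights $\bth=(\theta_x)_{x\in D}$ in $\cA_T$. The group scheme $\cG$ is glued from $X^\circ\times G$ and the Bruhat--Tits group schemes with $\CC[[z]]$--points $\eP_{\theta_x}$. A \emph{parahoric torsor} $(\cE,\bth)$ is a $\cG$--torsor $\cE$ together with these weights.

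An algebraic $G$--bundle on the affine curve $X^\circ$ is trivial \cite{Ha}, so we fix an identification $\cE|_{X^\circ}=X^\circ\times G$. The formal sections of $\cE$ at $x\in D$ then form a coset $a_x^{-1}\eP_{\theta_x}$ in $G(\CC((z)))$. (If $\cG$ is glued by elements of the loop groups, translate the cosets by those elements.) Since $G(\CC((z)))$ is generated by its root subgroups and $\eP_{\theta_x}$ is open, we may take $a_x\in G(\CC[z,z^{-1}])$. As $G$ is simply connected, there is a smooth map
\begin{equation}\label{m}
m:X^\circ\lra G,\qquad m=|z|^{\theta_x}a_x\ \text{ near each } x\in D .
\end{equation}
By \eqref{growth}, a holomorphic map $e$ from a punctured disc around $x$ to $G$ is a local section of $\cE$ at $x$ if and only if $m\,e\,|z|^{-\theta_x}$ is bounded.

\subsection{Torsors given by a homomorphism}

A homomorphism $\rho:\Gamma\lra K_G$ defines the flat bundle $E_\rho=\Gamma\backslash(\wX\times G)$ on $X^\circ$. In \cite[\S10.2]{BBP} it is extended over $x\in D$ by gluing in the trivial torsor, along a trivialization in which the connection is $d+\theta_x\,dz/z$. Thus $(\cE,\bth)$ is \emph{given by $\rho$} when there is a holomorphic isomorphism $\cE|_{X^\circ}\cong E_\rho$ under which, at each $x\in D$, the connection becomes $d+\theta_x\,dz/z$ in some local section of $\cE$.

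\begin{lemma}\label{given}
The torsor $(\cE,\bth)$ is given by $\rho$ if and only if there is a holomorphic map $f:\wX\lra G$ satisfying \eqref{aut} such that $fm^{-1}$ is bounded.
\end{lemma}

\begin{proof}
Isomorphisms $\cE|_{X^\circ}\cong E_\rho$ correspond to holomorphic maps $f:\wX\lra G$ satisfying \eqref{aut}. Fix $x\in D$, and put $\theta=\theta_x$ and $k=\rho(\gamma_x)$. In a trivialization $e$ the connection form is $(fe)^{-1}d(fe)$. This equals $\theta\,dz/z$ exactly when $e=f^{-1}cz^\theta$ for a constant $c\in G$. Such an $e$ is single valued if and only if
\begin{equation}\label{conj}
kc=c\exp(2\pi\ii\,\theta).
\end{equation}
It is then a local section of $\cE$ if and only if $me|z|^{-\theta}=mf^{-1}cz^\theta|z|^{-\theta}$ is bounded, that is, if and only if $fm^{-1}$ is bounded near $x$. As $\rho(\Gamma)\subset K_G$, boundedness near every $x$ is the same as boundedness on $\wX$.

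It remains to solve \eqref{conj} when $fm^{-1}$ is bounded. The map $F=fa_x^{-1}z^{-\theta}$ is then bounded and holomorphic on a half plane, and
$$
F(w+2\pi\ii)=kF(w)\exp(-2\pi\ii\,\theta).
$$
By Cauchy's estimate, $F(w+2\pi\ii)-F(w)\to0$ as ${\rm Re}\,w\to-\infty$. So any limit point $c\in G$ of $F(w)$ satisfies \eqref{conj}.
\end{proof}

\section{Associated bundles and stability}

\subsection{Adapted metrics}\label{adapted}

Let $W_*$ be a parabolic vector bundle on $(X,D)$. Near $x\in D$ choose a holomorphic frame $e_1,\dots,e_n$ compatible with the flag, and let $\alpha_i\in[0,1)$ be the weight of $e_i$. The \emph{model metric} makes the $e_i$ orthogonal, with $|e_i|=|z|^{\alpha_i}$. It is flat on the punctured disc. A smooth metric on $W|_{X^\circ}$ is \emph{adapted} if near each $x$ it lies between two positive constant multiples of a model metric. We need the following standard properties (cf.\ \cite{Si}).

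A holomorphic map $\phi:W|_{X^\circ}\lra W'|_{X^\circ}$ is bounded for adapted metrics if and only if its entries satisfy $\phi_{ij}=O(|z|^{\alpha_j-\alpha'_i})$. The exponents lie in $(-1,1)$, so this says that $\phi$ extends over $D$, with $\phi_{ij}(x)=0$ for $\alpha_j>\alpha'_i$. Thus \emph{bounded maps are the same as parabolic homomorphisms}. In particular, adaptedness does not depend on the frame. The frame can be chosen so that its first members span a given subbundle. Hence an adapted metric induces adapted metrics on subbundles and quotients, for their induced parabolic structures.

The bundle $L_\rho$ has a parabolic extension whose model metric is the flat one. Its frame at $x$ is $z^{\alpha_i}v_i$, where the $v_i$ are orthonormal and $\rho(\gamma_x)v_i=e^{2\pi\ii\,\alpha_i}v_i$ with $\alpha_i\in[0,1)$.

Let $\sigma\neq0$ be a rational section of $\det W$. Near each $p\in X$ we have $\log|\sigma|=\nu_p\log|z|+O(1)$, where $\nu_p$ is $\ord_p\sigma$ plus the sum of the weights at $p$. Therefore
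\begin{equation}\label{pdeg}
\pdeg W_*=\sum_{p\in X}\nu_p .
\end{equation}
If the adapted metric is flat near $D$, then $\log|\sigma|-\nu_p\log|z|$ is smooth at every $p$. The current $\frac{\ii}{\pi}\partial\bar\partial\log|\sigma|$ has total mass zero and has atoms $\nu_p$. So, with $h$ the matrix of the metric in a holomorphic frame on $X^\circ$,
\begin{equation}\label{CW}
\pdeg W_*=-\frac{\ii}{2\pi}\int_{X^\circ}\partial\bar\partial\log\det h .
\end{equation}

\subsection{Stability of torsors}

Let $V$ be a $G$--module with an orthonormal basis of weight vectors $v_i$, of weights $\lambda_i$. The associated parabolic bundle $\cE(V)_*$ extends $X^\circ\times V$ over $x$ by the frame $z^{-\lfloor\lambda_i(\theta_x)\rfloor}a_x^{-1}v_i$, and its weights are the fractional parts of the $\lambda_i(\theta_x)$. By \eqref{m}, the metric $v\mapsto|mv|$ is the model metric near $D$. Since $m$ acts with determinant $1$, we have $\pdeg\cE(V)_*=0$.

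A parabolic vector bundle of degree zero is \emph{stable} if all its nonzero proper subbundles have negative parabolic degree. It is \emph{polystable} if it is a direct sum of stable ones of degree zero.

\begin{definition}[{\cite[Definitions 10.3 and 6.2]{BBP}}]
The torsor $(\cE,\bth)$ is \emph{polystable} if $\cE(V)_*$ is polystable for every $G$--module $V$. It is \emph{stable} if $\pdeg S_*<0$ for every subbundle $S\subset\cE(\gfr)$ whose generic fiber is the Lie algebra of a proper parabolic subgroup.
\end{definition}

\subsection{Maps to flat bundles}

\begin{lemma}\label{degree}
Let $W_*$ carry an adapted metric, and let $\phi:W|_{X^\circ}\lra L_\rho$ be nonzero, holomorphic and bounded. Let $N\subset W$ be the subbundle which is generically its kernel. Then $\pdeg(W/N)_*\leq0$. If equality holds, then $\phi$ maps $W/N$ isomorphically onto a flat subbundle of $L_\rho$, with bounded inverse.
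\end{lemma}

\begin{proof}
The subbundle $N$ exists because $\phi$ extends over $D$. Replacing $W$ by $W/N$, assume that $N=0$. Let $n$ be the rank of $W$, take $\sigma$ and $\nu_p$ as in \eqref{pdeg}, and put
$$
u=\log|(\textstyle\bigwedge^n\phi)(\sigma)|\leq\log|\sigma|+O(1).
$$
For each $p\in X$, the function $u-\nu_p\log|z|$ is subharmonic and bounded above on a punctured disc, so it extends subharmonically over $p$. Hence
$$
\frac{\ii}{\pi}\partial\bar\partial u=\sum_p\nu_p\delta_p+\mu
$$
for a measure $\mu\geq0$ on $X$. Integration gives $\pdeg W_*=-\mu(X)\leq0$.

If equality holds, then every $u-\nu_p\log|z|$ is harmonic. So $u-\log|\sigma|$ is bounded. It is the logarithm of the product of the singular values of $\phi$. These are bounded above, hence also bounded away from $0$. By Section \ref{ft}(1), the line $(\bigwedge^n\phi)(\det W)$ is locally constant in flat frames, so the image of $\phi$ is flat.
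\end{proof}

\begin{corollary}\label{easy}
If $W_*$ has a flat adapted metric, then it is polystable. Its flat subbundles have parabolic degree zero, and all its other subbundles have negative parabolic degree.
\end{corollary}

\begin{proof}
Here $W_*$ is the parabolic extension of some $L_\rho$. A $\rho$--invariant subspace has an invariant orthogonal complement. So it gives a parabolic direct summand, of degree zero by \eqref{CW}. Any other subbundle has negative degree, by Lemma \ref{degree} applied to its inclusion. Hence the irreducible summands of $\rho$ give stable bundles.
\end{proof}

\section{Construction of maps to flat bundles}\label{construction}

No stability assumption is made in this section.

\subsection{Factorization on the disc}

Let $H^2$ and $H^\infty$ be the Hardy spaces of the unit disc, whose coordinate is $\zeta$. Integrals are over the unit circle, with total mass $1$.

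\begin{lemma}[Wiener--Masani]\label{WM}
Let $Q$ be a measurable positive definite $n\times n$ matrix function on the circle, with $Q$ and $Q^{-1}$ bounded. Then $Q=f^*f$ almost everywhere, for a matrix function $f$ with $f,f^{-1}\in H^\infty$. This $f$ is unique up to left multiplication by a constant unitary matrix.
\end{lemma}

\begin{proof}
Give $\mathcal H=H^2\otimes\CC^n$ the equivalent inner product $\langle v_1,v_2\rangle=\int v_2^*Qv_1$. The subspace $\zeta\mathcal H$ is closed and has codimension $n$. Let the columns of $g$ be an orthonormal basis of its orthogonal complement. Then
$$
\int g^*Qg=I,\qquad\int\zeta^kg^*Qg=0,\qquad\int\zeta^kg^*Q=0\qquad(k\geq1).
$$
As $g^*Qg$ is Hermitian, the first two identities give $g^*Qg=I$. So $g$ is bounded on the circle, and $g\in H^\infty$. By the third identity, $f:=g^*Q$ lies in $H^\infty$. Now $fg=I$ on the circle, hence in the disc, and $Q=(g^*)^{-1}g^{-1}=f^*f$.

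If $f_1$ is another solution, then $q=f_1f^{-1}$ is unitary on the circle. Both $q$ and $q^*=q^{-1}$ have no negative Fourier coefficients, so $q$ is constant.
\end{proof}

\subsection{The Dirichlet problem}

For small $\varepsilon>0$, let $Y_\varepsilon$ be the complement in $X$ of the closed discs $|z|\leq\varepsilon$ around the points of $D$. Its inclusion in $X^\circ$ is a homotopy equivalence, so $\wY_\varepsilon=\pi^{-1}(Y_\varepsilon)$ is its universal cover.

\begin{proposition}\label{dirichlet}
Let $Y=Y_\varepsilon$, and let $h$ be a continuous positive definite matrix function on $\partial Y$. There is an automorphic $f:\wY\lra\GL(n,\CC)$ such that $f^*f$ extends continuously to $\overline Y$ with boundary values $h$.
\end{proposition}

\begin{proof}
Embed the affine curve $X^\circ$ in an affine space. Then $\pi|_{\wY}$ is bounded and nonconstant, so $\wY$ is the unit disc. By Fatou's theorem, $\pi$ has a nontangential limit $\pi(\zeta)\in\overline Y$ at almost every point of the circle. This limit lies in $\partial Y$. Indeed, a path in $\wY$ whose projection converges in $Y$ ends up in one sheet over a small disc, and so converges in $\wY$.

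Thus $Q=h\circ\pi$ is defined almost everywhere on the circle, and it is $\Gamma$--invariant. Write $Q=f^*f$ as in Lemma \ref{WM}. For $\gamma\in\Gamma$, the function $f\circ\gamma$ is another such factor of $Q$. By uniqueness, $f\circ\gamma=\rho(\gamma)f$ with $\rho(\gamma)$ unitary, and $\rho$ is then a homomorphism. So $f$ is automorphic.

Let $h_+$ and $h_-$ be the entrywise harmonic extensions to $Y$ of $h$ and $h^{-1}$. For $v\in\CC^n$, the functions
$$
|fv|^2-v^*h_+v\qquad\text{and}\qquad|v^*f^{-1}|^2-v^*h_-v
$$
on the disc are bounded and subharmonic, with radial limit $0$ almost everywhere. So they are nonpositive. This says that $h_-^{-1}\leq f^*f\leq h_+$, and both bounds tend to $h$ at $\partial Y$.
\end{proof}

\subsection{Shrinking the discs}

\begin{proposition}\label{limit}
Let $h$ be a smooth metric on $X^\circ\times\CC^n$ which is flat near $D$, with $\log\det h$ harmonic on $X^\circ$. Then there is a nonzero automorphic function $\phi$ on $\wX$ with $\phi^*\phi\leq h$.

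It is a locally uniform limit of functions $f_j/M_j$. Here the $M_j\geq1$ are constants, and $f_j$ is given by Proposition \ref{dirichlet} for $h$ on $Y_{\varepsilon_j}$, with $\varepsilon_j\to0$.
\end{proposition}

\begin{proof}
Choose $C=\overline{Y}_{\varepsilon_0}$ so that $h$ is flat outside $C$. Take $\varepsilon_j\to0$ with $\varepsilon_j<\varepsilon_0$, put $Y_j=Y_{\varepsilon_j}$, and let $f_j$ be as stated, automorphic for $\rho_j$. The operator norm
$$
\ell_j=\|f_jh^{-1/2}\|
$$
descends to a continuous function on $\overline Y_j$, equal to $1$ on $\partial Y_j$.

The harmonic functions $\log\det(f_j^*f_j)$ and $\log\det h$ agree on $\partial Y_j$, hence on $Y_j$. So $|\det(f_jh^{-1/2})|=1$, and $\ell_j\geq1$. Outside $C$ we have locally $h=b^*b$ with $b$ holomorphic, so $\ell_j=\|f_jb^{-1}\|$ is subharmonic on $Y_j\setminus C$. By the maximum principle,
$$
M_j:=\max_{\overline Y_j}\ell_j=\max_C\ell_j .
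$$

Hence $\phi_j=f_j/M_j$ satisfies $\phi_j^*\phi_j\leq h$. By Montel's theorem and the compactness of ${\rm U}(n)$, along a subsequence $\phi_j\to\phi$ locally uniformly on $\wX$, and $\rho_j\to\rho$ on the generators of $\Gamma$. Then $\phi$ satisfies \eqref{aut}, and $\phi^*\phi\leq h$. As $C$ is compact, $\max_C\|\phi h^{-1/2}\|=1$. So $\phi\neq0$.
\end{proof}

\section{Unitary representations and stability}

\subsection{Polystable parabolic bundles}

\begin{proposition}[Mehta--Seshadri]\label{MS}
A polystable parabolic vector bundle $W_*$ has a flat adapted metric.
\end{proposition}

\begin{proof}
We may assume that $W_*$ is stable of degree zero and rank $n$. Trivialize $W|_{X^\circ}$, and let $h$ be a smooth metric equal to a model metric near $D$. The form $\partial\bar\partial\log\det h$ vanishes near $D$ and has integral zero by \eqref{CW}. So it equals $\partial\bar\partial\psi$ for a smooth real function $\psi$ on $X$, harmonic near $D$. The adapted metric $e^{-\psi/n}h$ satisfies the hypotheses of Proposition \ref{limit}. We get a nonzero bounded map $\phi:W|_{X^\circ}\lra L_\rho$, with $L_\rho$ of rank $n$.

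By Lemma \ref{degree}, its generic kernel $N\neq W$ has $\pdeg N_*\geq0$. Stability forces $N=0$. We are then in the equality case of that lemma, so $\phi$ has a bounded inverse. Hence $\phi^*\phi$ is a flat adapted metric.
\end{proof}

\subsection{Polystable parahoric torsors}

The group $\GL(\gfr)$ acts on $\Hom(\gfr\otimes\gfr,\gfr)$, and its unitary subgroup preserves the norm. Let $\beta$ be the Lie bracket in this space. Its stabilizer is $\Aut(\gfr)$, whose identity component is $\Ad(G)$. We write $m$ also for $\Ad(m)$. If $F$ is automorphic with values in $\GL(\gfr)$, then
\begin{equation}\label{bracket}
|F\cdot\beta|=|(Fm^{-1})\cdot\beta|
\end{equation}
descends to a subharmonic function on the base.

\begin{theorem}\label{main}
For a parahoric torsor $(\cE,\bth)$ with arbitrary real weights, the following are equivalent:
\begin{enumerate}
\item $(\cE,\bth)$ is given by a homomorphism $\pi_1(X\setminus D)\lra K_G$;
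\item $(\cE,\bth)$ is polystable;
\item $\cE(\gfr)_*$ is polystable.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and take $f$ as in Lemma \ref{given}. For every $G$--module $V$, the metric $v\mapsto|fv|$ on $X^\circ\times V$ is flat. It is adapted to $\cE(V)_*$ because $fm^{-1}$ is bounded. So (2) holds by Corollary \ref{easy}. Clearly (2) implies (3).

Assume (3). By Proposition \ref{MS}, there is an automorphic $F:\wX\lra\GL(\gfr)$ with $Fm^{-1}$ and $mF^{-1}$ bounded. The function \eqref{bracket} is bounded and subharmonic on $X^\circ$, hence constant. So $F\cdot\beta$ is constant. Fix $y_0\in\wX$. Then $F(y_0)^{-1}F$ takes values in $\Aut(\gfr)$, and in $\Ad(G)$ by connectedness. As $\wX$ is simply connected,
$$
F(y_0)^{-1}F=\Ad(f)
$$
for a holomorphic map $f:\wX\lra G$.

For $\gamma\in\Gamma$, the map $(f\circ\gamma)f^{-1}$ has constant image under $\Ad$, so it is a constant $\rho(\gamma)$. This defines a homomorphism $\rho:\Gamma\lra G$, and $\Ad\circ\rho$ is conjugate to a unitary representation. Since $\Ad:G\lra\GL(\gfr)$ is proper, both $\rho$ and $fm^{-1}$ are bounded. Every compact subgroup of $G$ is conjugate into $K_G$. So after multiplying $f$ on the left by a constant we have $\rho(\Gamma)\subset K_G$, and Lemma \ref{given} gives (1).
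\end{proof}

\subsection{Stable parahoric torsors}

A homomorphism to $K_G$ is \emph{irreducible} if its image lies in no proper parabolic subgroup of $G$.

\begin{corollary}\label{stable}
A parahoric torsor $(\cE,\bth)$ with arbitrary real weights is stable if and only if it is given by an irreducible homomorphism $\pi_1(X\setminus D)\lra K_G$.
\end{corollary}

\begin{proof}
Suppose that $(\cE,\bth)$ is given by $\rho$. By Corollary \ref{easy}, it fails to be stable exactly when $\Ad\circ\rho$ preserves a proper parabolic subalgebra. Parabolic subgroups are the normalizers of their Lie algebras, so this means that $\rho$ is reducible. By Theorem \ref{main}, it remains to show that $\cE(\gfr)_*$ is polystable when $(\cE,\bth)$ is stable.

Apply Proposition \ref{limit} to $h=m^*m$ on $X^\circ\times\gfr$, which has determinant $1$. Let $\phi=\lim f_j/M_j$ be the resulting map, and $N$ its generic kernel. If $M_j$ has a bounded subsequence, then $\phi$ is invertible, because $|\det f_j|=1$. By Lemma \ref{degree}, $\phi^*\phi$ is then a flat adapted metric, and Corollary \ref{easy} finishes the proof. So assume that $M_j\to\infty$. We will show that $\pdeg N_*<0$, contrary to Lemma \ref{degree}.

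\smallskip
\emph{Step 1: $f_j$ takes values in $q_j\Ad(G)$ for a constant unitary $q_j$.}
The linear form $\beta^\vee=\langle\,\cdot\,,\beta\rangle$ is fixed by $K_G$, hence by $G$, so \eqref{bracket} holds for $\beta^\vee$ too. Near $\partial Y_j$ the map $f_jm^{-1}$ approaches the unitary group. By the maximum principle, $|f_j\cdot\beta|$ and $|f_j\cdot\beta^\vee|$ are therefore at most $|\beta|$. But the pairing of $f_j\cdot\beta$ with $f_j\cdot\beta^\vee$ is $|\beta|^2$. So $|f_j\cdot\beta|$ is constant, and hence so is $f_j\cdot\beta$. Let $q_j$ be a limit of $f_jm^{-1}$ along points whose projections tend to $\partial Y_j$. Then $q_j^{-1}f_jm^{-1}$ takes values in $\Aut(\gfr)$ and comes arbitrarily close to the identity. So it takes values in $\Ad(G)$.

\smallskip
\emph{Step 2: the kernel.}
Let $y\in\wX$ be a point with $\phi(y)\neq0$. By Step 1 and the Cartan decomposition,
$$
f_j(y)=q_j'\exp(\ad\xi_j)\Ad(k_j),
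$$
with $q'_j$ unitary, $k_j\in K_G$, and $\xi_j\in\cA_T$ satisfying $r(\xi_j)\leq0$ for all positive roots $r$. Along a subsequence $q'_j$ and $k_j$ converge. So $\ker\phi(y)$ is conjugate to the sum $\mathfrak n$ of $\Lie(T)$ and the root spaces $\gfr_r$ for which $e^{r(\xi_j)}/M_j\to0$. This $\mathfrak n$ is $B$--stable, and $\Lie(B)\subset\mathfrak n\subsetneq\gfr$.

There are only finitely many such subspaces. The orbit of each in the Grassmannian is a closed subvariety $G/P$ with $P\supset B$. So all the fibers of $N|_{X^\circ}$ lie in a single such orbit. Since $G\lra G/P$ is Zariski locally trivial, $N$ is generically $\Ad(s)\mathfrak n$, for one such $\mathfrak n$ and a rational map $s$ from $X$ to $G$.

\smallskip
\emph{Step 3: the degree} (cf.\ \cite[Lemma 2.1]{Ra}).
Let $v$ be a highest weight vector of weight $\lambda$ in any $G$--module. Up to a constant factor, the function $|msv|$ depends only on $\lambda$. Let $d(\lambda)$ be the sum of its orders at all points of $X$, as in \eqref{pdeg}. Tensor products show that $d$ is additive on dominant weights.

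Let $\mathfrak q$ be a $B$--stable subspace with $\Lie(B)\subset\mathfrak q\subsetneq\gfr$. The line $\det\mathfrak q\subset\bigwedge^{\dim\mathfrak q}\gfr$ is spanned by a highest weight vector. Its weight $\lambda_{\mathfrak q}$ is the sum of the positive roots $r$ with $\gfr_{-r}\not\subset\mathfrak q$, so it is dominant and nonzero. By \eqref{pdeg}, the subbundle generically equal to $\Ad(s)\mathfrak q$ has parabolic degree $d(\lambda_{\mathfrak q})$.

For the standard maximal parabolic subalgebras $\mathfrak q$, the weights $\lambda_{\mathfrak q}$ are positive multiples of the fundamental weights. By stability, $d$ is negative on every fundamental weight, hence on every nonzero dominant weight. In particular $\pdeg N_*=d(\lambda_{\mathfrak n})<0$.
\end{proof}

\begin{remark}
Let $D$ be a single point with weight zero. Then \eqref{conj} makes the local monodromy trivial. So the argument also proves the degree zero case of \cite{NS}, and the theorem of \cite{Ra} for semisimple simply connected groups.
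\end{remark}

\end{document}
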